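\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\a{\alpha}
\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Prob{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\par\medskip}

\begin{document}
\title{Logarithmic diffusion\\ in right triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In every irrational right triangle the number of directions taken by a typical billiard orbit up to time $t$ lies between the orders $\log t$ and $(\log t)^2$. The direction at time $t$ is typically only $O(\log t)$ reflections away from the initial one. Hence smooth observables have no polynomial rate of mixing.
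\end{abstract}
\maketitle

\section{Introduction}

The billiard flow in a polygon $P\subset\R^2$ describes a particle which travels freely at speed one and is reflected specularly by the sides. It preserves the normalized product $m$ of area and angle. The orbits which run into a corner form a null set and will be ignored.

Let $P$ be a right triangle with an acute angle $\a$, and suppose that $P$ is irrational, i.e.~$\a/\pi\notin\mathbb Q$. Measure the direction $\theta(t)$ of the particle from the leg adjacent to $\a$. Modulo $\pi$, a leg changes $\theta$ to $-\theta$ and the hypotenuse changes it to $2\a-\theta$. Thus
$$\theta(t)\equiv\pm\bigl(\theta(0)+2\a\,\ell(t)\bigr)\pmod\pi$$
for an integer $\ell(t)$, the {\em level}, which is unique for all but countably many $\theta(0)$. Let $D(t)$ be the number of different directions taken during the time interval $[0,t]$.

How fast $\ell(t)$ and $D(t)$ grow has been an open question. The known theorems concern recurrence and ergodicity. Almost every orbit returns to its initial direction \cite{GuTr}; see \cite{ScTr} for the size of the exceptional set. Troubetzkoy \cite{Tr1,Tr2} used the central symmetry of the rhombus to show that, for a fixed initial direction not parallel to the hypotenuse, just one orbit escapes to each of the levels $\pm\infty$. Vorobets proved ergodicity when $\a/\pi$ is extremely well approximable \cite{Vo}, and recent preprints announce ergodicity and weak mixing for all irrational triangles \cite{OA}. For a general irrational $\a$ I know of no earlier upper bound on $D(t)$ better than $o(t)$, and of no explicit lower bound.

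Experiments show that the level moves far more slowly than a random walk. Wang, Casati and Prosen \cite{WaCaPr} and Huang and Zhao \cite{HuZh} observed a roughly logarithmic growth of $D(t)$, and both papers argue that the level stays localized and that the billiard is not ergodic; see also \cite{ArCaGu,ZaSlBaJu}. The main result of this article is that the growth is polylogarithmic, with no condition on the irrational angle.

\begin{theorem}\label{range}
Suppose that $P$ is an irrational right triangle. There is a constant $C$ such that for $t\ge2$ and $1\le\lambda\le t$
$$m\bigl\{D(t)>\lambda(\log t)^2\bigr\}\le\frac C\lambda,\qquad
m\bigl\{D(t)<\lambda^{-1}\log t\bigr\}\le\frac C{\sqrt\lambda}.$$
For each $\e>0$ almost every orbit satisfies, for all large $t$,
$$\frac{\log t}{(\log\log t)^{2+\e}}\le D(t)\le(\log t)^2(\log\log t)^{1+\e}.$$
\end{theorem}

At a given time a single logarithm suffices.

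\begin{theorem}\label{level}
Suppose that $P$ is an irrational right triangle. There is a constant $C$ such that for all $t,\lambda\ge2$
$$m\bigl\{|\ell(t)|>\lambda\log t\bigr\}\le C\,\frac{\log\lambda}\lambda .$$
\end{theorem}

The constants are uniform for $\a$ in compact subsets of $(0,\pi/2)$. The scale $\log t$ is that of Kesten's Cauchy law for the discrepancy of rotations \cite{Ke}, which is the analogous problem for $\a=\pi/4$. I do not prove a matching lower bound for $|\ell(t)|$, and I do not determine the exact order of $D(t)$ between $\log t$ and $(\log t)^2$.

Theorem \ref{level} implies that the billiard relaxes extremely slowly.

\begin{corollary}\label{slow}
Suppose that $P$ is an irrational right triangle. There is $c>0$ such that, if $k\ge1$ and $\delta=\operatorname{dist}(2k\a/\pi,\Z)$, then
$$\int\cos2k\theta(0)\,\cos2k\theta(t)\,dm\ge\frac14\qquad\text{for }2\le t\le e^{c/\delta}.$$
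Moreover there is a $C^\infty$ function $f$ on the circle, of mean zero, such that $\int f(\theta(0))f(\theta(t))\,dm$ is not $O(t^{-\e})$ for any $\e>0$.
\end{corollary}

After rescaling, two elastic point masses between two walls move as the billiard for which $\tan^2\a$ is the ratio of the masses (see \cite{WaCaPr}). Then $D(t)$ counts the pairs of velocities which occur. In terms of the kinetic energies, $\cos4\theta=1-8E_1E_2/(E_1+E_2)^2$. The case $k=2$ of the corollary thus says that for a mass ratio $1+\e$ the product $E_1E_2$ remembers its initial value for a time exponentially long in $1/\e$.

The upper bound extends to other polygons, for example to right trapezoids.

\begin{proposition}\label{other}
The upper bounds of Theorem \ref{range} hold in every parallelogram, and in every simply connected polygon all but two of whose angles are multiples of $\pi/2$.
\end{proposition}

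\section{Strategy}

I start from the picture of \cite{Tr1,Tr2}. The triangle unfolds to a rhombus, and the rhombus unfolds to a chain of rhombi, one for each level. The half turns about their centers fit together to an involution of the chain. In those articles this symmetry shows that all strips of parallel orbits entering a block of levels, except one each way, are sent back. Here I divide by the symmetry. Each rhombus becomes a disc, namely two copies of $P$ glued along the legs. So the chain, which has infinite genus, becomes a {\em plane}, and the theory of univalent functions applies.

Concretely, put $a=\a/\pi$ and
\begin{equation}\label{triangle}
q=\frac{e^{2iaz}}{1+e^{iz}}\,dz^2,\qquad z\in\C .
\end{equation}
By the Schwarz--Christoffel formula the flat metric $|q|$ makes each strip $k\pi<\re z<(k+1)\pi$ a copy of $P$. The acute vertices are at $\pm i\infty$, the right angles are the poles, and the hypotenuses are the lines $\re z\in2\pi\Z$. Billiard orbits unfold to geodesics.

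More generally call
$$q=e^{2iaz}Q(e^{iz})\,dz^2$$
{\em admissible} if $Q$ is a rational function with only simple poles in $\C$, $Q(0)=1$, and $Q(u)\sim\mathrm{const}\cdot u^{-2(a+b)}$ at infinity, where $a,b>0$. Put $\beta=\min(a,b)$. The metric $|q|$ is $2\pi$-periodic and $\C/2\pi\Z$ has finite area. Write $m$ also for the Liouville probability measure of this quotient. A {\em flat coordinate} is a local solution of $d\zeta^2=q$. It is unique up to $\zeta\mapsto\pm\zeta+\mathrm{const}$, so each geodesic $z(\cdot)$ has a constant direction $\theta\in\R/\pi\Z$. Translation by $2\pi$ adds $2\pi a$ to directions. Put
$$\Delta(t)=\re z(t)-\re z(0),\qquad \Delta^*(t)=\max_{0\le u\le t}|\Delta(u)| .$$
In the case \eqref{triangle} the level is, up to sign, the net number of hypotenuses crossed. Hence
\begin{equation}\label{compare}
\bigl|\,|\Delta(t)|-2\pi|\ell(t)|\,\bigr|\le2\pi .
\end{equation}
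From now on $C$ and $c$ denote positive constants which depend only on $Q$ and $a$, and are locally uniform in $a$.

\begin{theorem}\label{upper}
If $q$ is admissible and $t,\lambda\ge2$, then
$$m\{|\Delta(t)|>\lambda\log t\}\le C\frac{\log\lambda}\lambda,\qquad
m\{\Delta^*(t)>\lambda(\log t)^2\}\le\frac C\lambda+\frac Ct .$$
\end{theorem}

\begin{theorem}\label{lower}
If $q$ is given by \eqref{triangle}, $t\ge2$ and $N\ge1$, then
$$m\{\Delta^*(t)\le N\}\le C\,(N/\log t)^{1/2}.$$
\end{theorem}

\begin{proofof}{Theorems \ref{range} and \ref{level}}
Theorem \ref{level} follows from Theorem \ref{upper} and \eqref{compare}. The levels visited form an interval, each level accounts for at most four directions, and almost surely different levels have different directions. Thus $D(t)$ is comparable to $1+\Delta^*(t)$, and Theorems \ref{upper} and \ref{lower} give the two measure estimates of Theorem \ref{range}. Apply them at the times $t_k=\exp(2^k)$ with $\lambda=k^{1+\e/2}$ and $\lambda=k^{2+\e/2}$ respectively. The Borel--Cantelli lemma and the monotonicity of $D$ give the last statement.
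\end{proofof}

To prove Theorem \ref{upper} I deform the plane so that orbits of length $t$ become short, and show that the deformation rarely moves a point far. Averaging over circles in a Teichm\"uller disc is a standard device for compact surfaces \cite{Fo}, and the use of positive harmonic functions of the deformation parameter is in the spirit of \cite{As}.

Suppose for the rest of this section that $a$ is rational, so that $q$ has a period $L\in2\pi\Z$, $L>0$. No constant will depend on $L$. For $|\tau|<1$ the charts $\zeta+\tau\bar\zeta$ define a complex structure with Beltrami coefficient $\tau\bar q/|q|$. By the Ahlfors--Bers theorem \cite{AhBe} there is a unique quasiconformal homeomorphism $\Phi_\tau$ of $\C$ with this coefficient which fixes $0$ and $L$. Moreover $\Phi_\tau(z)$ is jointly continuous, and holomorphic in $\tau$. By uniqueness $\Phi_0$ is the identity, and $\Phi_\tau$ conjugates translation by $L$ to an affine map without fixed points. It follows that
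\begin{equation}\label{sym}
\Phi_\tau(z+L)=\Phi_\tau(z)+L,\qquad
\Phi_\tau(z+2\pi)=\Phi_{\tau'}(z)+\mathrm{const},
\end{equation}
where $\tau'=e^{-4\pi ia}\tau$.

Fix $t\ge2$ and put $\rho=(t^2-1)/(t^2+1)$. For $\tau=-\rho e^{2i\theta}$ the map $\zeta\mapsto\zeta+\tau\bar\zeta$ multiplies lengths in the direction $\theta$ by $1-\rho$ and perpendicular lengths by $1+\rho=t^2(1-\rho)$. The first lemma says that this large distortion matters only in a band of height $O(\log t)$. Write $\Sigma_R=\{|\im z|\le R/2\}$.

\begin{lemma}\label{ends}
There is a constant $h_0\ge10$ with the following property. Put $h=h_0+(2/\beta)\log t$ and $H=\{|\im w|>h\}$. For $\tau$ in a neighborhood of the disc $|\tau|\le\rho$ there are injective maps $g_\tau:H\to\C$, holomorphic in $(\tau,w)$, such that $g'_\tau(w)\to1$ uniformly as $|\im w|\to\infty$, and such that for all $R\ge4h$:
\begin{enumerate}
\item[(a)] $|g_0(w)-w|+|g_0'(w)-1|\le e^{-|\im w|/2}$;
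\item[(b)] if $|\im w|\ge R$ then $g_\tau(w)\notin\Phi_\tau(\Sigma_R)$;
\item[(c)] the integral of $|g'_\tau-1|^2$ over the part of $H$ in any vertical strip of width $2\pi$ has mean at most $4\pi h$ on the circle $|\tau|=\rho$;
\item[(d)] the Euclidean area of $\Phi_\tau(\Sigma_R)/L\Z$ has mean at most $2RL$ on this circle.
\end{enumerate}
\end{lemma}

Fix $R\ge4h$ and put $S=2000R$. For $x\in\R$ consider the pair of convex regions
$$\Gamma(x)=\{w:|\im w|\ge\max(R,|\re w-x|)\}.$$
Call $x$ {\em good} at $\tau$ if
$$|g_\tau'-1|\le\tfrac1{100}\ \text{ on }\Gamma(x)\qquad\text{and}\qquad|g_\tau(x+iR)-g_\tau(x-iR)|\le3R .$$
The two halves of $g_\tau(\Gamma(x))$ then form a wall with an opening of size $O(R)$.

Let $B_u$ be planar Brownian motion started at $0$, and let $\sigma$ be the time at which it reaches the circle $|\tau|=\rho$. Call $x$ a {\em gate} if it is good at $B_u$ for all $u\le\sigma$. Say that $p\in\Sigma_R$ {\em passes} $x$ if $\re\Phi_{B_u}(p)=\re g_{B_u}(x+iR)$ for some $u\le\sigma$. Most real numbers are gates, and it is exponentially hard to pass many of them.

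\begin{lemma}\label{gate}
Each $x\in\R$ is a gate with probability at least $1-Ch/R$.
\end{lemma}

\begin{lemma}\label{pass}
Suppose that $x_1<\dots<x_n$ are at least $S$ apart, and that $p\in\Sigma_R$ satisfies $\re p\ge x_n+S$ or $\re p\le x_1-S$. The probability that all the $x_j$ are gates and $p$ passes all of them is at most $50^{-n}$.
\end{lemma}

Theorem \ref{lower} is proven by a separate capacity argument, after opening up a block of levels at both ends.

\section{Proofs}

\begin{proofof}{Lemma \ref{ends}}
Near $+i\infty$ integrate the expansion of $\sqrt q$ term by term. This gives a flat coordinate
$$\zeta=\kappa\, e^{iaz}\bigl(1+O(e^{iz})\bigr)=\kappa\, e^{iaw},\qquad w=z+O(e^{iz}),$$
where $\kappa\ne0$ is a constant and $w-z$ is $2\pi$-periodic. Near $-i\infty$ the same holds with another $\kappa$, with $-b$ in place of $a$, and with errors $O(e^{-iz})$. For $h_0$ large the inverse $z=g_0(w)$ is defined and injective on $\{|\im w|>h_0\}$, and satisfies (a) there.

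Let $G_\tau$ be the lift of the inverse of the linear map $\zeta\mapsto\zeta+\tau\bar\zeta$ to the coordinate $w$. On the upper half of $H$ it is
$$G_\tau(w)=w+\frac1{ia}\Log\frac{1-\tau(\bar\kappa/\kappa)e^{-2ia\re w}}{1-|\tau|^2},$$
and on the lower half one replaces $a$ by $-b$. The disc $|\tau|<1-t^{-2}$ contains $|\tau|\le\rho$, and on it the argument of the logarithm has modulus at most $(1-|\tau|)^{-1}<t^2$. So $G_\tau$ moves points towards the real axis by at most $h-h_0$, and
$$g_\tau=\Phi_\tau\circ g_0\circ G_\tau$$
is defined and injective on $H$. If $|\im w|\ge R$ then $|\im g_0(G_\tau(w))|\ge R-h>R/2$, which gives (b).

Locally $\Phi_\tau=f(\tau,\zeta+\tau\bar\zeta)$, where $f(\tau,\xi)$ is continuous and is holomorphic in $\xi$. On the upper half of $H$ we have $g_\tau(w)=f(\tau,\kappa e^{iaw})$, and similarly below. Thus $g_\tau$ is holomorphic in $w$. Fix $\tau_0$ and $\xi=\zeta+\tau_0\bar\zeta$. Since $\partial_\xi f$ is continuous,
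$$f(\tau,\xi)=f(\tau,\zeta+\tau\bar\zeta)-(\tau-\tau_0)\,\bar\zeta\,\partial_\xi f(\tau_0,\xi)+o(|\tau-\tau_0|).$$
The first term on the right is the value of $\Phi_\tau$ at a point which does not depend on $\tau$, so it is holomorphic in $\tau$. Hence $f$, and with it $g_\tau(w)$, is holomorphic in $\tau$.

Since $2(a+b)\in\Z$, we have $G_\tau(w+2\pi)=G_{\tau'}(w)+2\pi$ on both halves of $H$. Together with \eqref{sym} this yields
\begin{equation}\label{sym2}
g_\tau(w+L)=g_\tau(w)+L,\qquad g_\tau'(w+2\pi)=g'_{\tau'}(w).
\end{equation}
In the coordinate $e^{\pm2\pi iw/L}$ each half of $g_\tau$ becomes a univalent map of a punctured disc into $\C\setminus\{0\}$ with winding number one. Such a map extends with a simple zero. Therefore $g_\tau(w)=w+c_\pm(\tau)+o(1)$ and $g_\tau'(w)\to1$ as $\im w\to\pm\infty$, locally uniformly in $\tau$. The number $c_\pm(\tau)$ is the mean of $g_\tau(w)-w$ over a horizontal period, so it is holomorphic in $\tau$, and $c_\pm(0)=0$.

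Now argue as in the classical area theorem, on the cylinder $\C/L\Z$. Let $h\le y<Y$. As $g_\tau'-1$ has mean zero on horizontal circles, the image of $\{y<|\im w|<Y\}$ has area $2L(Y-y)+\int|g'_\tau-1|^2$. It lies between the images of the circles $\im w=\pm Y$, which enclose the area $L(2Y+\im(c_+-c_-))+o(1)$. Let $A_\tau(y)$ be the area of the complement of $g_\tau\{|\im w|>y\}$. Letting $Y\to\infty$ gives
$$A_\tau(y)+\int_{\{|\im w|>y\}/L\Z}|g_\tau'-1|^2=L\bigl(2y+\im(c_+(\tau)-c_-(\tau))\bigr).$$
The right side has mean $2Ly$ on $|\tau|=\rho$. Taking $y=R$ and using (b) proves (d). By \eqref{sym2} the mean of $|g_\tau'(w)-1|^2$ on this circle is $2\pi$-periodic in $w$, so taking $y=h$ proves (c).
\end{proofof}

\begin{proofof}{Lemma \ref{gate}}
The function $M(\tau)=\sup_{\Gamma(x)}|g'_\tau-1|^2$ is continuous and subharmonic. Let $w_0\in\Gamma(x)$ and $y=|\im w_0|$. The disc of radius $y/2$ about $w_0$ lies in $H$, and on it $R^2+(\re w-x)^2\le4y^2$. The mean value inequality on these discs gives
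$$M(\tau)\le\frac{16}\pi\int_H\frac{|g_\tau'(w)-1|^2}{R^2+(\re w-x)^2}.$$
Summing Lemma \ref{ends}(c) over vertical strips shows that $M(B_\sigma)$ has expectation at most $Ch/R$. By Doob's maximal inequality the first condition for goodness holds for all $u\le\sigma$, except with probability $Ch/R$.

For the second condition use Lavrentiev's inequality \cite{La}: univalent maps $f_1,f_2$ of the unit disc into $\C$ with disjoint images satisfy $|f_1'(0)f_2'(0)|\le|f_1(0)-f_2(0)|^2$. Each half of $H$ has conformal radius $2(R-h)$ at $x\pm iR$. Hence the nonvanishing holomorphic function
$$K(\tau)=\frac{4(R-h)^2\,g_\tau'(x+iR)\,g'_\tau(x-iR)}{\bigl(g_\tau(x+iR)-g_\tau(x-iR)\bigr)^2}$$
satisfies $|K|\le1$. Thus $-\log|K|$ is a nonnegative harmonic function, and by Lemma \ref{ends}(a) its value at $0$ is at most $Ch/R$. By the maximal inequality again, $|K(B_u)|\ge1/2$ for all $u\le\sigma$, except with probability $Ch/R$. Combined with the first condition this gives $|g_\tau(x+iR)-g_\tau(x-iR)|^2\le8(1.01)^2R^2<9R^2$ along the path.
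\end{proofof}

\begin{proofof}{Lemma \ref{pass}}
Put $Z_j(\tau)=\Phi_\tau(p)-g_\tau(x_j+iR)$, a holomorphic function of $\tau$. I claim that whenever all the $x_j$ are good at $\tau$,
\begin{gather}
\re Z_j\ge\re Z_{j+1}+S/2,\label{order}\\
\re Z_j=0\ \Longrightarrow\ |Z_j|\le10R.\label{narrow}
\end{gather}

Let $d=x_{j+1}-x_j$. Join $x_j+iR$ to $x_{j+1}+iR$ by two segments meeting at $x_j+(1+i)d/2$. This path lies in $\Gamma(x_j)\cup\Gamma(x_{j+1})$ and has length at most $2d$. So the integral of $g_\tau'$ along it differs from $d$ by at most $d/50$, which proves \eqref{order}.

Suppose that \eqref{narrow} fails. Choose $w_0=x_j\pm iR$ according to the sign of $\im Z_j$, and put $\xi=\Phi_\tau(p)-g_\tau(w_0)$. Then $|\re\xi|\le3R$ and $y:=\pm\im\xi\ge7R$. The closed disc of radius $y/4$ about $w_0+\xi$ lies in the same half of $\Gamma(x_j)$ as $w_0$. On this disc
$$\bigl|g_\tau(w)-\Phi_\tau(p)-(w-w_0-\xi)\bigr|\le\frac{|w-w_0|}{100}<\frac y4 .$$
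By Rouch\'e's theorem $\Phi_\tau(p)\in g_\tau(\Gamma(x_j))$, contradicting Lemma \ref{ends}(b).

Now assume $\re p\ge x_n+S$; the other case is symmetric. Let $\sigma'$ be the minimum of $\sigma$ and the infimum of the times at which some $x_j$ is not good. Goodness is a closed condition which holds at $\tau=0$, so \eqref{order} and \eqref{narrow} hold at $B_u$ for $u\le\sigma'$. Let $u_j$ be the first time at which $\re Z_j(B_u)=0$, put $u_{n+1}=0$, and let $E_j=\{u_j\le\sigma'\}$. We have $\re Z_n(0)\ge S/2$. Thus by \eqref{order} $E_j\subset E_{j+1}$, and on $E_{j+1}$ we have $u_j>u_{j+1}$ and $\re Z_j(B_{u_{j+1}})\ge S/2$.

The harmonic function $\re\bigl(10R/(Z+10R)\bigr)$ is positive and bounded on $\re Z\ge0$. It is at most $20R/S=1/100$ where $\re Z\ge S/2$, and at least $1/2$ on the segment $[-10iR,10iR]$. Evaluate it at $Z_j(B_u)$ and apply optional stopping between $u_{j+1}$ and $\min(u_j,\sigma')$ on the event $E_{j+1}$. By \eqref{narrow} this gives $\frac12\Prob(E_j)\le\frac1{100}\Prob(E_{j+1})$. Hence $\Prob(E_1)\le50^{-n}$, and $E_1$ contains the event in the lemma.
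\end{proofof}

\begin{proofof}{Theorem \ref{upper}}
First let $a$ be rational. Fix $R\ge4h$ and $n\ge1$, and put $X=(4n+1)S$. I will show that
\begin{align}
m\{3X\le|\Delta(t)|\le6X\}&\le C\,(h/R+e^{-n}),\label{one}\\
m\{\Delta^*(t)\ge3X\}&\le C\,(h/R+te^{-n}).\label{two}
\end{align}
It is enough to treat displacements to the right, the argument for the left being the same.

Let $\Omega=\{-X'\le\re z<0\}$, where $X'\in[X,2X]$ is a multiple of $2\pi$. Run the Brownian motion, put $\tau=B_\sigma$, and define $\theta$ by $\tau=-\rho e^{2i\theta}$. Independently choose $p\in\Omega$ according to flat area, and choose one of the two unit vectors at $p$ with direction $\theta$ at random. Modulo $2\pi$ this vector has law $m$. Let $\gamma=z([0,t])$ be its orbit segment.

Put $x_j=jS$ for $1\le j\le4n$. Call a point of $\Sigma_R$ {\em mobile} if it passes at least $n$ gates among the $x_j$. By Lemma \ref{pass}, a given point with real part at most $0$ or at least $X$ is mobile with probability at most
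\begin{equation}\label{mobile}
\binom{4n}n50^{-n}\le(16/50)^n\le e^{-n}.
\end{equation}
Discard the following four events.

\smallskip
(i) {\em Fewer than $3n$ of the $x_j$ are gates.} By Lemma \ref{gate} and Markov's inequality this has probability at most $Ch/R$.

(ii) {\em The point $p$ is mobile.} This has probability at most $e^{-n}$.

(iii) {\em The segment $\gamma$ is not contained in $\Sigma_R$.} In $\C/2\pi\Z$ both the flat area outside $\Sigma_R$ and the flat length of $\partial\Sigma_R$ are at most $Ce^{-\beta R/2}$. So the probability is at most $Cte^{-\beta R/2}$, which is at most $Ce^{-\beta R/4}\le C/R$ because $R\ge4h$.

(iv) {\em The segment $\gamma$ lies in $\Sigma_R$ and $\Phi_\tau(\gamma)$ has Euclidean length at least $S/2$.} For a unit vector with direction $\theta$ based in $\Sigma_R$, let $F$ be the Euclidean length of its image under $d\Phi_\tau$, where $\tau=-\rho e^{2i\theta}$. Put $F=0$ outside $\Sigma_R$. By \eqref{sym} $F$ is invariant under translation by $2\pi$. Since $\Phi_\tau$ is holomorphic in $\zeta+\tau\bar\zeta$, on $\Sigma_R$ the function $F^2$ is the Jacobian of $\Phi_\tau$ with respect to flat area, multiplied by $(1-\rho)/(1+\rho)=t^{-2}$. Thus Lemma \ref{ends}(d) gives $\int F^2dm\le CR/t^2$. By the invariance of $m$, the integral of $F$ along $\gamma$ has second moment at most $CR$. So this event has probability at most $C/R$.

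\smallskip
Outside these events every $p'\in\gamma$ with $\re p'\ge X$ is mobile. Indeed, otherwise at least $3n-2(n-1)\ge2$ gates, say $x_i<x_j$, are passed by neither $p$ nor $p'$. The inequalities
$$\re\Phi_\tau(p)<\re g_\tau(x_i+iR),\qquad \re g_\tau(x_j+iR)<\re\Phi_\tau(p')$$
hold at $\tau=0$, and so they still hold at $\tau=B_\sigma$. By the proof of \eqref{order} the two middle terms are at least $S/2$ apart, in the order written. This would put us in event (iv).

If $3X\le\Delta(t)\le6X$, then $z(t)$ is therefore a mobile point of the strip $X\le\re z\le6X$. By \eqref{mobile} the expected flat area of the set of such points is at most $CXe^{-n}$. Once the Brownian path is given, this set and $\theta$ are fixed, and the flow in the direction $\theta$ preserves area. Since $\Omega$ has area at least $cX$, we obtain \eqref{one}.

If $\Delta(u)\ge3X$ for some $u\le t$, then $\gamma$ meets the line $\re z=X$ in a mobile point. Vertical lines have flat length at most $C$, so the expected length of the set of mobile points on this line is at most $Ce^{-n}$. The points whose orbit in a given direction meets a subset of length $l$ within time $t$ have area at most $2tl$. This gives \eqref{two}.

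To deduce the theorem we may assume that $\lambda$ is large. Take $3X=\lambda\log t$ and $n=\lceil\log\lambda\rceil$. Then $R=X/(2000(4n+1))\ge c\,h\lambda/\log\lambda\ge4h$, and the right side of \eqref{one} is at most $C\log\lambda/\lambda$. Summing over $\lambda,2\lambda,4\lambda,\dots$ gives the first estimate. For the second take $3X=\lambda(\log t)^2$ and $n=\lceil2\log t\rceil$ in \eqref{two}, so that $R\ge c\,h\lambda$.

Finally let $a$ be irrational. Keep $Q$, $t$ and $\lambda$ fixed and take rationals $a_k\to a$. Describe a unit vector by its base point and its Euclidean angle. The densities of the Liouville measures converge pointwise. Almost every geodesic for $a$ avoids the singular points, and is then the uniform limit on $[0,t]$ of the geodesics for $a_k$ with the same initial data. The two events are defined by strict inequalities and the constants are locally uniform in $a$, so Fatou's lemma finishes the proof.
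\end{proofof}

\begin{proofof}{Theorem \ref{lower}}
Put $T=\sqrt t$. We may assume that $N$ is an integer, that $t$ is large, and that $32\pi N\le\log T$. Let $W=\{|\re z|\le4\pi N\}$, and let $\nu$ be normalized flat area on $\{0<\re z<2\pi N\}$. Call $(p,\theta)$ {\em trapped} if the geodesic through $p$ with direction $\theta$ stays in the interior of $W$ for time $t/2$ both ways. Looking at orbits from their midpoints and using the invariance of $m$, it suffices to bound the probability that $(p,\theta)$ is trapped, when $p$ has law $\nu$ and $\theta$ is uniform.

\smallskip
{\em Opening the block.} In the flat metric $\partial W$ consists of two straight segments. To each of them glue a Euclidean half plane along a boundary segment of equal length, and identify the two remaining boundary rays of this half plane by the half turn about the midpoint of the segment. The result is a complete flat surface $\widehat W$ with transition maps $\pm\zeta+\mathrm{const}$. It has a finite set $V$ of cone points, of total angle $O(N)$. A geodesic which leaves $W$ goes to infinity and never returns.

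Given $\theta$, deform the metric by dividing lengths in the direction $\theta$ by $T$ and multiplying perpendicular lengths by $T$. This preserves area and cone angles. Let $\delta$ be the distance to $V$ in the deformed metric. The set $\{\delta\le r\}$ is covered by segments issuing from $V$, so its area is at most $CNr^2$. Let $U$ be the union of the unbounded components of $\{\delta>T^{1/4}\}$, and define the Lipschitz function
$$v(\cdot,\theta)=\min\Bigl(1,\frac{4\log\delta}{\log T}-1\Bigr)\ \text{ on }U,\qquad v(\cdot,\theta)=0\ \text{ off }U .$$
Write $\partial_\parallel$ and $\partial_\perp$ for the derivatives along and across $\theta$ in the original metric. Summing over dyadic ranges of $\delta$ gives
\begin{equation}\label{energy}
\int_{\widehat W}T^2|\partial_\parallel v|^2+T^{-2}|\partial_\perp v|^2
\le\frac{16}{(\log T)^2}\int_{T^{1/4}\le\delta\le T^{1/2}}\delta^{-2}\le\frac{CN}{\log T}.
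\end{equation}

\smallskip
{\em Averaging over directions.} The following telescoping argument goes back to Guillemin and Kazhdan \cite{GuKa}. Fourier analysis in the angle on flat surfaces is developed in \cite{FoMo}, on which \cite{OA} builds. Expand $v=\sum v_ke^{2ik\theta}$. Each $v_k$ is Lipschitz, and is constant near $V$ and near infinity. By Stokes' theorem $\int dv_k\wedge d\bar v_k=0$, that is $\|\partial v_k\|=\|\bar\partial v_k\|$, where $\partial=\partial/\partial\zeta$ and the norms are $L^2$ norms. We have $\partial_\parallel=e^{i\theta}\partial+e^{-i\theta}\bar\partial$ and $\partial_\perp=i(e^{i\theta}\partial-e^{-i\theta}\bar\partial)$. So the coefficients of $e^{(2k+1)i\theta}$ in $\partial_\parallel v$ and $-i\partial_\perp v$ are $\partial v_k\pm\bar\partial v_{k+1}$, and
$$\|\partial v_k\|^2-\|\partial v_{k+1}\|^2\le\|\partial v_k+\bar\partial v_{k+1}\|\,\|\partial v_k-\bar\partial v_{k+1}\|.$$
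Sum over $k\ge0$, noting that $\|\partial v_k\|\to0$. Cauchy--Schwarz and Parseval give $\|\partial v_0\|^2\le\|\partial_\parallel v\|\,\|\partial_\perp v\|$, where the last two norms include the average over $\theta$. By \eqref{energy} the function $\psi=1-v_0$, which takes values in $[0,1]$, satisfies
\begin{equation}\label{dirichlet}
\int_W|\nabla\psi|^2\le CN/\log T .
\end{equation}

\smallskip
{\em Trapped points.} Call $\theta$ {\em transverse} if it makes an angle of at least $T^{-1/4}$ with both segments of $\partial W$. This excludes a set of directions of measure $O(T^{-1/4})$. Let $\theta$ be transverse and $p\in W\cap U$. I claim that $(p,\theta)$ is not trapped.

Work in the deformed metric. The exponential map at $p$ is a local isometry on the disc of radius $T^{1/4}$. Suppose that it identifies two points of the concentric disc of radius $T^{1/4}/4$. The identification extends to a translation or a half turn, and a half turn is impossible since the map is injective near its fixed point. So $p$ lies on a closed geodesic of length at most $T^{1/4}/2$. The maximal cylinder of this geodesic lies in $W$, hence has finite height, and both of its boundary curves meet $V$. On these curves $\delta<T^{1/4}$, contradicting $p\in U$.

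Thus the smaller disc is embedded. Its area exceeds that of $W$, which is $O(N)$, so it meets a segment of $\partial W$. This segment has its ends in $V$, so it crosses the whole of the larger disc. By transversality it is almost perpendicular to $\theta$ in the deformed metric. The geodesic through $p$ therefore meets it within original distance $T^{5/4}<t/2$, proving the claim.

So $v=0$ at trapped points with transverse directions, and
\begin{equation}\label{trapped}
m\{\Delta^*(t)\le N\}\le\int\psi\,d\nu+CT^{-1/4}.
\end{equation}

\smallskip
{\em Boundary points.} Let $\theta$ be transverse. There are $O(N)$ rays with direction $\theta$ issuing from $V$, and each crosses $\partial W$ at most once. Suppose that $p\in\partial W$ has distance more than $2T^{-1/4}$ along $\partial W$ from these crossings and from the ends of its segment. Then the geodesic through $p$ is the axis of an immersed infinite strip without cone points, of deformed half width $T^{1/2}$. Along this unbounded geodesic $\delta\ge T^{1/2}$, so $v(p,\theta)=1$. Averaging over $\theta$ gives
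\begin{equation}\label{boundary}
\int_{\partial W}\psi\,|q|^{1/2}\le CNT^{-1/4}.
\end{equation}

\smallskip
{\em Comparison.} Use the Euclidean metric of the $z$-plane, in which \eqref{dirichlet} still holds by conformal invariance. Slide $z$ along a line of slope one to the point $z^*=4\pi N+i\eta$ of $\partial W$, and let $\omega(\eta)$ be the density of $\eta$ under $\nu$. Then $\omega\le CJ/N$, where $J(\eta)$ is the integral of the density $|q|$ along the whole line. The function $J$ is $2\pi$-periodic with only logarithmic singularities, so $\int J\omega=C\int_0^{2\pi}J^2\le C$. Hence $\int\omega^2\le C/N$. The sliding segments have length $O(N)$, so Cauchy--Schwarz gives
$$\int|\psi(z)-\psi(z^*)|\,d\nu\le C\Bigl(N\int\omega^2\Bigr)^{1/2}\Bigl(\int_W|\nabla\psi|^2\Bigr)^{1/2}\le C\Bigl(\frac N{\log T}\Bigr)^{1/2}.$$

It remains to bound $\int\psi(z^*)\,d\nu$. On the part of $\partial W$ where $|\eta|\le\frac14\log T$ the density $|q|^{1/2}$ is at least $cT^{-1/8}$, so by \eqref{boundary} $\int\psi^2\,d\eta\le CNT^{-1/8}$ there. By Cauchy--Schwarz this part contributes at most $CT^{-1/16}$. If $|\eta|>\frac14\log T$ then $|\im z|>\frac18\log T$, which has $\nu$-measure at most $CT^{-\beta/4}$. Thus $\int\psi\,d\nu\le C(N/\log T)^{1/2}$, and \eqref{trapped} completes the proof.
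\end{proofof}

\begin{proofof}{Corollary \ref{slow}}
Put $f_k(\theta)=\cos2k\theta$. Then
$$|f_k(\theta(t))-f_k(\theta(0))|\le\min(2,\,2\pi\delta|\ell(t)|).$$
Fix $\lambda$ for which the bound of Theorem \ref{level} is at most $1/16$. If $2\pi\lambda\delta\log t\le1/2$, the difference has mean square at most $1/4+1/4$. Since $f_k$ has mean square $1/2$, the first statement follows.

The correlation $\mathcal C_t(f)=\int f(\theta(0))f(\theta(t))\,dm$ is a quadratic form on the Fr\'echet space of smooth functions of mean zero. If the second statement fails, this space is the union over $n\ge1$ of the closed sets $\{f:|\mathcal C_t(f)|\le nt^{-1/n}\text{ for all }t\ge2\}$. By Baire's theorem one of them has an interior point. The parallelogram law then gives $r$, $n$ and $A$ such that $|\mathcal C_t(f)|\le At^{-1/n}\|f\|_{C^r}^2$ for all $f$. But by Dirichlet's theorem there is for each $t$ some $k\le C\log t$ with $\delta\le c/\log t$, and then $\mathcal C_t(f_k)\ge1/4$. This is a contradiction for large $t$.
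\end{proofof}

\begin{proofof}{Proposition \ref{other}}
Double $P$ along its boundary, and if $P$ is a parallelogram divide the double by the central symmetry of its two faces. In either case the result is a flat sphere all but two of whose cone angles are multiples of $\pi$. Identify it conformally with the Riemann sphere, placing these two points at $0$ and $\infty$. Write their angles as $2\pi a$ and $2\pi b$, and the angles at the other cone points $u_j$ as $(k_j+2)\pi$, $k_j\ge-1$. A flat cone metric on the Riemann sphere is determined up to scale by its cone points and angles \cite{Ty}, so ours is a multiple of
$$|u|^{2a-2}\prod|1-u/u_j|^{k_j}\,|du|^2 .$$
The substitution $u=e^{iz}$ turns this into $|q|$ for an admissible $q$, with $Q(u)=\prod(1-u/u_j)^{k_j}$.

The plane is tiled periodically by copies of $P$, or of $P$ modulo its central symmetry. Each tile has bounded horizontal extent, since near $\pm i\infty$ its sides are vertical in the coordinate $w$ from the proof of Lemma \ref{ends}. A geodesic has constant direction modulo $\pi$, so each tile accounts for at most two billiard directions. Thus $D(t)\le C(1+\Delta^*(t))$. Now apply Theorem \ref{upper} as in the proof of Theorem \ref{range}.
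\end{proofof}

\end{document}
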